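\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,bm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\Sbep{\widehat{\mathbb E}}
\def\vSbep{\breve{\mathbb E}}
\def\Capc{\mathbb V}
\def\upCapc{\widehat{\mathbb V}}
\def\lowCapc{\widehat{\mathcal V}}
\def\outCapc{\widehat{\mathbb V}^{\ast}}
\def\outcCapc{\widehat{\mathcal V}^{\ast}}
\def\lmu{\underline{\mu}}
\def\umu{\overline{\mu}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Zhang's Theorem on the Limit Points of Sample Means under Sub-linear Expectations}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{~}
\begin{abstract}
{\bf Abstract:} Zhang proved that the sample means of an independent and identically distributed sequence under a regular sub-linear expectation can be made to follow any adapted target in the mean interval, with upper capacity $1$. Consequently their cluster set can be a prescribed random interval. We give a short, self-contained proof under the same moment condition, including the martingale assertion and the uniform rates that hold without regularity. It rests on two facts about ordinary probability laws dominated by the sub-linear expectation: every such law is a mixture of the representing measures, and all such laws with a common integrable tail bound satisfy one maximal inequality. The proof also shows that the limit is attained inside the given representing family for Borel targets, and not only for continuous ones.
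\end{abstract}

\section{Introduction and Notations}\label{sect1}

On a probability space, the averages $S_n/n$ of integrable, independent and identically distributed (i.i.d.) random variables have almost surely a single limit point, by Kolmogorov's strong law. If the probability is replaced by a family $\mathscr P$ of probabilities, the mean becomes an interval $[\lmu,\umu]$. Strong laws which confine the limit points to such an interval were proved for capacities by Marinacci \cite{Mar}, Maccheroni and Marinacci \cite{MM} and Ter\'an \cite{T14}, and for Peng's sub-linear expectations by Chen \cite{Chen} and Zhang \cite{Z16}. One may then ask which limits actually occur. Zhang \cite[Theorems 2.1 and 2.2]{Z} showed that, under a compactness condition on $\mathscr P$, the cluster set of $S_n/n$ can be any sub-interval whose endpoints are continuous, or finite-dimensional Borel, functions of the sequence itself. Our aim is a simpler proof of these two theorems.

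It is easy to build a law on $\mathbb R^{\mathbb N}$ under which the averages behave as desired, and we use the construction of \cite{Z} for this. Most of the work in \cite{Z} goes into returning from that law to the original space. To reach the core of the sub-linear expectation, it uses the compactness of the core, a canonical copy of the sequence, and a uniqueness theorem for convex compact representations based on the Wasserstein duality of Li and Lin \cite{LL}. To reach $\mathscr P$, it uses a further weak-limit argument, which needs continuous targets and hence an approximation of the endpoints. The bounds for lower capacities come from a separate maximal inequality for sub-linear expectations. Zhang and Song \cite{ZS} have recently followed the same scheme for the law of the iterated logarithm.

We need none of these ingredients. Applying the Hahn--Banach theorem to functions on $\mathscr P$, we write the constructed law as a mixture of members of $\mathscr P$ (Lemma \ref{lem:mix}). The mixture lies in the core, and almost every component inherits any given almost sure property. Thus one step replaces both transfers, and continuity plays no role. The only probability estimate is Lemma \ref{lem:max}, which serves for both the upper and the lower capacities. Only textbook measure theory and probability are used without proof. The sources of the ideas are given in Remark \ref{rk:credit}.

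We work in the setting of Peng \cite{Peng}, with the notation of \cite{Z}. Let $\mathscr H$ be a linear space of measurable real functions on $(\Omega,\mathcal F)$. It is assumed that $f(Y_1,\ldots,Y_d)\in\mathscr H$ whenever $Y_i\in \mathscr H$ and $f$ is locally Lipschitz with a Lipschitz constant of polynomial growth. The bounded members of $\mathscr H$ form $\mathscr H_b$, and $C_{b,Lip}(\mathbb R^d)$ is the space of bounded Lipschitz functions.

\begin{definition}
A sub-linear expectation is a map $\Sbep:\mathscr H\to[-\infty,\infty]$ which is monotone, preserves constants, is positively homogeneous, and is sub-additive whenever the sum is defined. A sequence $\{X_n;n\ge1\}\subset\mathscr H$ is i.i.d.\ if $\Sbep[g(X_d)]=\Sbep[g(X_1)]$ and
\begin{equation}\label{eq:ind}
\Sbep[f(X_1,\ldots,X_d)]=\Sbep\Big[\Sbep[f(\bm x,X_d)]\big|_{\bm x=(X_1,\ldots,X_{d-1})}\Big]
\end{equation}
for all $d\ge2$, $g\in C_{b,Lip}(\mathbb R)$ and $f\in C_{b,Lip}(\mathbb R^d)$.
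\end{definition}

The upper capacities of $A\in\mathcal F$ are
$$\upCapc(A)=\inf\{\Sbep[\xi]:I_A\le\xi\in\mathscr H\},\qquad
\outCapc(A)=\inf\Big\{\sum_{n}\upCapc(A_n):A\subset\bigcup_{n}A_n\Big\},$$
and the lower ones are $\lowCapc(A)=1-\upCapc(A^c)$ and $\outcCapc(A)=1-\outCapc(A^c)$. We write $E_P$ for integration with respect to $P$, and $\Capc^{\mathscr P}=\sup_{P\in\mathscr P}P$. The set $\mathrm{core}(\Sbep)$ consists of the probability measures $P$ on $\sigma(\mathscr H)$ with $E_P\le\Sbep$ on $\mathscr H_b$. For such $P$,
\begin{equation}\label{eq:PV}
P(A)\le\outCapc(A)\le\upCapc(A)\le1,\qquad A\in\sigma(\mathscr H),
\end{equation}
because $A\subset\bigcup_nA_n$ and $I_{A_n}\le\xi_n\in\mathscr H$ give $P(A)\le\sum_nE_P[\xi_n\wedge1]\le\sum_n\Sbep[\xi_n]$.

Finally, $x^{(c)}=(-c)\vee x\wedge c$, $\vSbep[X]=\lim_{c\to\infty}\Sbep[X^{(c)}]$ when this limit exists, and $C\{x_n\}$ is the set of limit points of a real sequence.

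\section{Main Results}\label{sect2}

From now on $\bm X=(X_1,X_2,\ldots)$ is i.i.d.\ under $\Sbep$, $S_n=X_1+\cdots+X_n$, and the moment condition of \cite{Z} is in force:
\begin{equation}\label{eq:moment}
r(c):=\vSbep[(|X_1|-c)^+]\to0\quad\text{as }c\to\infty.
\end{equation}
The function $r$ is non-increasing, and it is finite since $r(0)\le c+r(c)$. We have $\Sbep|X_1^{(b)}-X_1^{(c)}|\le r(c)$ for $b\ge c$, so the means $\lmu=-\vSbep[-X_1]\le\umu=\vSbep[X_1]$ exist and are finite.

An example of Ter\'an \cite{T18} shows that, without a further hypothesis, points of $[\lmu,\umu]$ need not occur as limits. The following condition is due to Zhang (see \cite{Z21,Z}).

\begin{description}
\item[\rm (CC)] $\mathscr P$ is a family of probability measures on $\sigma(\mathscr H)$ with $\Sbep[Y]=\sup_{P\in\mathscr P}E_P[Y]$ for $Y\in\mathscr H_b$. Moreover, for each sequence $\bm Y=(Y_1,Y_2,\ldots)$ in $\mathscr H_b$, the laws $P\bm Y^{-1}$, $P\in\mathscr P$, form a weakly compact set of measures on $\mathbb R^{\mathbb N}$ with the product topology.
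\end{description}

The first theorem is \cite[Theorem 2.1]{Z}, with the continuity assumption removed from part (b).

\begin{theorem}\label{th1}
Assume \eqref{eq:moment}. Let $\varphi_i:\mathbb R^i\to[\lmu,\umu]$, $i\ge1$, be Borel functions, and put
$$T_n(\bm x)=\sum_{i=1}^n\big(x_i-\varphi_i(x_1,\ldots,x_i)\big),\qquad A=\{T_n(\bm X)/n\to0\}.$$
\begin{description}
\item[\rm (a)] Under (CC), there is $Q\in\mathrm{core}(\Sbep)$ such that $Q(A)=1$ and the variables $X_n-\varphi_{n-1}(X_1,\ldots,X_{n-1})$, $n\ge2$, are martingale differences under $Q$.
\item[\rm (b)] Under (CC), there is $P\in\mathscr P$ with $P(A)=1$. Hence $V(A)=1$ for $V=\upCapc$, $\outCapc$ and $\Capc^{\mathscr P}$.
\item[\rm (c)] Whether or not (CC) holds, there is a sequence $\delta_n\searrow0$, not depending on the $\varphi_i$, such that
\begin{equation}\label{eq:c1}
\inf_{N\ge n}\upCapc\Big(\bigcap_{m=n}^N\{|T_m(\bm X)|\le m\delta_m\}\Big)\to1
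\end{equation}
whenever the $\varphi_i$ are continuous. If in addition
\begin{equation}\label{eq:choquet}
\int_0^\infty\upCapc(|X_1|\ge t)\,dt<\infty,
\end{equation}
then, with the same sequence $\delta_n$,
\begin{gather}
\inf_{N\ge n}\lowCapc\Big(\bigcap_{m=n}^N\Big\{\lmu-\delta_m\le\frac{S_m}m\le\umu+\delta_m\Big\}\Big)\to1,\label{eq:c2}\\
\outcCapc\Big(\lmu-\delta_n\le\frac{S_n}n\le\umu+\delta_n\text{ for all large }n\Big)=1.\label{eq:c3}
\end{gather}
\end{description}
\end{theorem}

The second theorem contains both parts of \cite[Theorem 2.2]{Z}, since $\mathscr P\subset\mathrm{core}(\Sbep)$.

\begin{theorem}\label{th2}
Assume \eqref{eq:moment} and (CC). Let $\underline\varphi\le\overline\varphi$ map $\mathbb R^{\mathbb N}$ into $[\lmu,\umu]$, each being either continuous or a Borel function of finitely many coordinates. Then some $P\in\mathscr P$ satisfies
$$P\Big(C\Big\{\frac{S_n}n\Big\}=\big[\underline\varphi(\bm X),\overline\varphi(\bm X)\big]\Big)=1,$$
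and this event has capacity $1$ under $\upCapc$, $\outCapc$ and $\Capc^{\mathscr P}$. When $\underline\varphi=\overline\varphi$, we have $S_n/n\to\overline\varphi(\bm X)$ almost surely under this $P$.
\end{theorem}

\begin{remark}\label{rk:credit}\rm
Lemma \ref{lem:mix} adapts to condition (CC) the classical description of the closed convex hull of a compact set by barycentres (Phelps \cite[Section 1]{Ph}). Two related uses of convexity should be mentioned. Song \cite[Section 4]{Song} used extreme points to attain finite-dimensional Borel limits within any compact representing family, on the canonical space and under a moment of order greater than $1$. Li, Mi, Song and Yang \cite[Lemma 2.29]{LMSY} show that a weakly compact family on a Polish space and its closed convex hull have the same upper probability on Borel sets.

The law in Step 1 of Section \ref{sect4} is the one in \cite{Z}; see Li and Zong \cite{LZ} for general kernel models. Lemma \ref{lem:fin} collects standard facts on representation (cf.\ \cite{Peng} and \cite[Lemma 3.5]{Z}). Inequality \eqref{eq:cond} is due to Guo and Li \cite{GL}; see also Hu, Li and Li \cite{HLL}, who estimate $\Sbep$ through laws on $\mathbb R^n$. The dyadic truncation in Lemma \ref{lem:max} is classical and is also used in \cite{Z}.
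\end{remark}

\section{Preliminaries and Lemmas}\label{sect3}

We write $\mathbb R^\infty=\mathbb R^{\mathbb N}$, and $f(\bm X)=f(X_1,\ldots,X_d)$ for a function $f$ on $\mathbb R^d$.

\begin{definition}
Let $1\le N\le\infty$. A probability law $\lambda$ on $\mathbb R^N$ is {\em dominated} if $E_\lambda[f]\le\Sbep[f(\bm X)]$ for all $f\in C_{b,Lip}(\mathbb R^d)$ and all finite $d\le N$.
\end{definition}

Since the $X_i$ are identically distributed, every one-dimensional marginal of a dominated law is dominated.

Recall the Daniell--Stone theorem \cite[Theorem 4.5.2]{Du}. Let $L$ be a vector lattice of real functions containing the constants, and let $\ell$ be a positive linear functional on $L$ such that $\ell(1)=1$ and $\ell(u_j)\to0$ whenever $u_j\searrow0$ pointwise. Then $\ell$ is integration with respect to a probability measure on $\sigma(L)$. We use it in the following form.

\begin{lemma}\label{lem:HB}
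Let $L$ be such a lattice. Let $p:L\to\mathbb R$ be monotone, sub-linear and constant-preserving, with $p(u_j)\to0$ whenever $u_j\searrow0$. If $\ell\le p$ is a linear functional on a subspace $L_0$, then there is a probability measure $\pi$ on $\sigma(L)$ with $E_\pi=\ell$ on $L_0$ and $E_\pi\le p$ on $L$.
\end{lemma}

{\bf Proof.} By the Hahn--Banach theorem, extend $\ell$ to $L$ with $\ell\le p$. Then $-p(-u)\le\ell(u)\le p(u)$ for all $u$, which gives the three hypotheses of the Daniell--Stone theorem. $\Box$

\medskip
The next lemma is the only place where (CC) is used.

\begin{lemma}\label{lem:mix}
Assume (CC), and let $\lambda$ be a dominated law on $\mathbb R^{\mathbb N}$. There is a probability measure $\pi$ on $\mathscr P$ such that $Q=\int P\,\pi(dP)$ belongs to $\mathrm{core}(\Sbep)$ and $Q\bm X^{-1}=\lambda$. In particular, if $B$ is a Borel set with $\lambda(B)=1$, then $P(\bm X\in B)=1$ for some $P\in\mathscr P$.
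\end{lemma}

{\bf Proof.} Let $L$ be the vector lattice of bounded functions on $\mathscr P$ of the form
$$u(P)=F(E_P[Y_1],\ldots,E_P[Y_k]),\qquad k\ge1,\quad Y_i\in\mathscr H_b,\quad F\in C(\mathbb R^k),$$
and let $p(u)=\sup_{\mathscr P}u$. A sequence $u_j\searrow0$ in $L$ involves only countably many variables $Y_1,Y_2,\ldots$. So we may view it as a sequence of continuous functions decreasing to $0$ on
$$K=\{(E_P[Y_i])_{i\ge1}:P\in\mathscr P\}\subset\mathbb R^{\mathbb N}.$$
As each $Y_i$ is bounded, $K$ is a continuous image of the compact set in (CC). Dini's theorem gives $p(u_j)\to0$.

For $f\in\bigcup_dC_{b,Lip}(\mathbb R^d)$ put $u_f(P)=E_P[f(\bm X)]$. Domination says that $E_\lambda[f]\le p(u_f)$. Applied to $\pm f$, this shows that $u_f=0$ implies $E_\lambda[f]=0$. Hence $\ell(u_f)=E_\lambda[f]$ is a well-defined linear functional with $\ell\le p$. Let $\pi$ be given by Lemma \ref{lem:HB}.

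The map $P\mapsto E_P[Y]$ is $\sigma(L)$-measurable for $Y$ in the algebra $\mathscr H_b$, and therefore for all bounded $\sigma(\mathscr H)$-measurable $Y$, by the monotone class theorem. Thus $Q$ is well defined. It lies in the core because every $P\in\mathscr P$ does. Also $E_Q[f(\bm X)]=E_\pi[u_f]=E_\lambda[f]$ for all $f$ as above, so $Q\bm X^{-1}=\lambda$. Finally, $\int P(\bm X\in B)\,\pi(dP)=1$ forces $P(\bm X\in B)=1$ for $\pi$-almost every $P$. $\Box$

\medskip
In finite dimensions, dominated laws are related to $\Sbep$ without (CC).

\begin{lemma}\label{lem:fin}
Let $N$ be finite.
\begin{description}
\item[\rm (i)] If $\lambda$ is a dominated law on $\mathbb R^N$ and $O$ is open, then $\lambda(O)\le\upCapc((X_1,\ldots,X_N)\in O)$.
\item[\rm (ii)] For each $f\in C_{b,Lip}(\mathbb R^N)$, some dominated law $\lambda$ on $\mathbb R^N$ has $E_\lambda[f]=\Sbep[f(\bm X)]$.
\item[\rm (iii)] There are dominated laws $\underline\nu$ and $\overline\nu$ on $\mathbb R$ with means $\lmu$ and $\umu$.
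\end{description}
\end{lemma}

{\bf Proof.} For (i), apply domination to the functions $1\wedge(j\,\mathrm{dist}(\cdot,O^c))$, which increase to $I_O$.

For (ii), use Lemma \ref{lem:HB} with $L=C_{b,Lip}(\mathbb R^N)$, $p(u)=\Sbep[u(\bm X)]$ and $\ell(tf)=tp(f)$, $t\in\mathbb R$. To check its hypothesis, let $u_j\searrow0$. Then
$$u_j(\bm x)\le\max_{[-c-1,c+1]^N}u_j+\|u_1\|_\infty\sum_{i=1}^N\big((|x_i|-c)^+\wedge1\big).$$
By Dini's theorem $\limsup_jp(u_j)\le N\|u_1\|_\infty r(c)$, and we let $c\to\infty$.

For (iii), the dominated laws $\nu$ on $\mathbb R$ form a weakly closed set and satisfy $E_\nu[(|x|-c)^+]\le r(c)$. So this set is tight, hence weakly compact, and on it the mean is the uniform limit of the continuous functions $\nu\mapsto E_\nu[x^{(c)}]$. By (ii), these have maximum $\Sbep[X_1^{(c)}]$ and minimum $-\Sbep[-X_1^{(c)}]$. Hence the mean attains the maximum $\umu$ and the minimum $\lmu$. $\Box$

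\medskip
The last lemma is a strong law which is uniform over dominated laws.

\begin{lemma}\label{lem:max}
Let $G\ge0$ be integrable on $(0,\infty)$. There are sequences $\eta_n\searrow0$ and $\gamma_n\to0$, depending only on $G$ and $r$, with the following property. Let $\lambda$ be a dominated law on $\mathbb R^N$, $N\le\infty$, such that
\begin{equation}\label{eq:tail}
\lambda(|x_i|>t)\le G(t)\quad\text{for all }i\text{ and }t>0.
\end{equation}
Then $a_i:=E_\lambda[x_i|x_1,\ldots,x_{i-1}]\in[\lmu,\umu]$ a.s., and
\begin{equation}\label{eq:max}
\lambda\Big(\Big|\sum_{i=1}^m(x_i-a_i)\Big|>m\eta_m\text{ for some integer }m\in[n,N]\Big)\le\gamma_n.
\end{equation}
\end{lemma}

{\bf Proof.} Write $E_{i-1}=E_\lambda[\,\cdot\,|x_1,\ldots,x_{i-1}]$. For bounded Lipschitz $g$ and $h$ with $h\ge0$, domination and \eqref{eq:ind} give
$$E_\lambda\big[h(x_1,\ldots,x_{i-1})\big(g(x_i)-\Sbep[g(X_1)]\big)\big]\le0.$$
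Such functions $h$ approximate every Borel indicator on $\mathbb R^{i-1}$ in $L^1$, so
\begin{equation}\label{eq:cond}
E_{i-1}[g(x_i)]\le\Sbep[g(X_1)]\quad\text{a.s.}
\end{equation}
Taking $g(x)=(|x|-c)^+\wedge b$ and letting $b\to\infty$, we get $E_{i-1}|x_i-x_i^{(c)}|\le r(c)$. Taking $g(x)=\pm x^{(b)}$, we get $a_i\in[\lmu,\umu]$.

For $k\ge0$ put $b_k=2^{-k}\int_0^{2^k}2tG(t)\,dt$. Since $\sum_{k:2^k\ge t}2^{-k}\le2/t$, we have $\sum_kb_k\le4\int_0^\infty G(t)\,dt<\infty$. Choose $\epsilon_k\searrow0$ so slowly that $\sum_kb_k/\epsilon_k^2<\infty$.

Fix $k$, and let $c=2^k$ and $y_i=x_i^{(c)}$ for $i\le c\wedge N$. By \eqref{eq:tail}, $\sum_iE_\lambda[y_i^2]\le c^2b_k$. Markov's inequality, and Kolmogorov's inequality $\lambda(\max_{m\le l}|M_m|>t)\le E_\lambda[M_l^2]/t^2$ for a martingale $M$, now give
$$\lambda(x_i\ne y_i\text{ for some }i\le c\wedge N)\le b_k,\qquad
\lambda\Big(\max_{m\le c\wedge N}\Big|\sum_{i=1}^m(y_i-E_{i-1}y_i)\Big|>\epsilon_kc\Big)\le\frac{b_k}{\epsilon_k^2}.$$
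Almost surely outside these two events, for $c/2<m\le c\wedge N$,
$$\Big|\sum_{i=1}^m(x_i-a_i)\Big|\le\epsilon_kc+mr(c)\le m\big(2\epsilon_k+r(2^k)\big).$$
So \eqref{eq:max} holds with $\eta_m=2\epsilon_k+r(2^k)$ for $2^{k-1}<m\le2^k$, and $\gamma_n=\sum_{k:2^k\ge n}(1+\epsilon_k^{-2})b_k$. $\Box$

\section{Proofs}\label{sect4}

{\bf Proof of Theorem \ref{th1}.} Take $\underline\nu$ and $\overline\nu$ from Lemma \ref{lem:fin} (iii). If \eqref{eq:choquet} holds, let $G(t)=\upCapc(|X_1|>t)$. In this case every dominated law satisfies \eqref{eq:tail}, by Lemma \ref{lem:fin} (i) applied to its marginals. Otherwise let $G(t)=\underline\nu(|x|>t)+\overline\nu(|x|>t)$. In both cases $G$ is integrable and bounds the tails of $\underline\nu$ and $\overline\nu$. Take $\eta_n$ and $\gamma_n$ from Lemma \ref{lem:max}, and set
$$\delta_n=\eta_n+\frac{\umu-\lmu+1}{n}.$$

{\em Step 1. A law on $\mathbb R^{\mathbb N}$.} For $a\in[\lmu,\umu]$ let $\nu_a=(1-\alpha)\underline\nu+\alpha\overline\nu$, where $\alpha=(a-\lmu)/(\umu-\lmu)$, or $\alpha=1$ if $\lmu=\umu$. This is a dominated law with mean $a$. Put $\varphi_0=\umu$. By Kolmogorov's extension theorem, there is a law $\lambda$ on $\mathbb R^{\mathbb N}$ under which $x_i$, given $x_1,\ldots,x_{i-1}$, has distribution $\nu_{\varphi_{i-1}(x_1,\ldots,x_{i-1})}$ for each $i\ge1$.

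The law $\lambda$ is dominated. Indeed, its first marginal is $\overline\nu$. If $f\in C_{b,Lip}(\mathbb R^d)$ with $d\ge2$, then $\tilde f(\bm x)=\Sbep[f(\bm x,X_d)]$ belongs to $C_{b,Lip}(\mathbb R^{d-1})$, and
$$E_\lambda[f]\le E_\lambda[\tilde f]\le\Sbep[\tilde f(\bm X)]=\Sbep[f(\bm X)].$$
Here we used in turn the domination of $\nu_a$, induction on $d$, and \eqref{eq:ind}.

By construction $\lambda$ satisfies \eqref{eq:tail}, and its conditional means are $a_i=\varphi_{i-1}$. The sum in \eqref{eq:max} therefore differs from $T_m$ by $|\varphi_m-\varphi_0|\le\umu-\lmu$. Hence
\begin{equation}\label{eq:track}
\lambda\big(|T_m|<m\delta_m\text{ for all }m\ge n\big)\ge1-\gamma_n.
\end{equation}

{\em Step 2. Parts (a) and (b).} By \eqref{eq:track}, the Borel set $B=\{T_n/n\to0\}$ has $\lambda(B)=1$. Lemma \ref{lem:mix} gives $Q\in\mathrm{core}(\Sbep)$ under which $\bm X$ has law $\lambda$. Thus $Q(A)=1$ and $E_Q[X_n|X_1,\ldots,X_{n-1}]=\varphi_{n-1}(X_1,\ldots,X_{n-1})$, which is (a). The same lemma gives $P\in\mathscr P$ with $P(A)=1$, and \eqref{eq:PV} completes (b).

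{\em Step 3. Part (c).} If the $\varphi_i$ are continuous, then $\bigcap_{m=n}^N\{|T_m|<m\delta_m\}$ is open in $\mathbb R^N$. So \eqref{eq:c1} follows from \eqref{eq:track} and Lemma \ref{lem:fin} (i).

Now assume \eqref{eq:choquet}. For $n\le N<\infty$, let $D_{n,N}$ be the complement of the event in \eqref{eq:c2}, and let
$$f(\bm x)=1\wedge\max_{n\le m\le N}\Big(\mathrm{dist}\big(x_1+\cdots+x_m,[m\lmu,m\umu]\big)-m\eta_m\Big)^+.$$
This function is bounded and Lipschitz, and $f(\bm X)=1$ on $D_{n,N}$ because $m\delta_m\ge m\eta_m+1$. By Lemma \ref{lem:fin} (ii), $\Sbep[f(\bm X)]=E_\rho[f]$ for some dominated law $\rho$ on $\mathbb R^N$. Lemma \ref{lem:max} applies to $\rho$ by our choice of $G$. The conditional means of $\rho$ lie in $[\lmu,\umu]$, so $f$ vanishes $\rho$-a.s.\ outside the event in \eqref{eq:max}. Therefore
$$\upCapc(D_{n,N})\le\Sbep[f(\bm X)]=E_\rho[f]\le\gamma_n,$$
which proves \eqref{eq:c2}. Finally, choose $n_1<n_2<\cdots$ with $\gamma_{n_j}\le2^{-j}$. For every $J$, the complement of the event in \eqref{eq:c3} is covered by the sets $D_{n_j,n_{j+1}}$, $j\ge J$. Its $\outCapc$-capacity is thus at most $2^{1-J}$, and \eqref{eq:c3} follows. $\Box$

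\bigskip
{\bf Proof of Theorem \ref{th2}.} Let $e_i=1$ if $k!<i\le(k+1)!$ for some odd $k$, and $e_i=0$ otherwise. Put $t_n=n^{-1}\sum_{i=1}^ne_i$. At $n=(k+1)!$, the number $t_n$ is within $1/(k+1)$ of $1$ or of $0$, according as $k$ is odd or even. Since $t_{n+1}-t_n\to0$, it follows that $C\{t_n\}=[0,1]$.

Apply Theorem \ref{th1} (b) to the Borel functions
$$\varphi_i(x_1,\ldots,x_i)=\big((1-e_i)\underline\varphi+e_i\overline\varphi\big)(x_1,\ldots,x_i,0,0,\ldots).$$
If $\psi$ is continuous or depends on finitely many coordinates, then $\psi(x_1,\ldots,x_i,0,0,\ldots)\to\psi(\bm x)$ for every $\bm x$. Hence, almost surely under the resulting $P\in\mathscr P$,
$$\frac{S_n}n=(1-t_n)\underline\varphi(\bm X)+t_n\overline\varphi(\bm X)+o(1).$$
This gives the assertions about $P$, and those about the capacities follow from \eqref{eq:PV}. $\Box$

\end{document}
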